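\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dg}{\mathfrak D}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\G}{\Gamma}
\newcommand{\oh}{\otimes_{\rm h}}
\newcommand{\oi}{\hat\otimes_{\rm i}}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Higher operator derivatives]{Necessary and sufficient conditions for the existence of higher operator derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the functions $f$ for which $t\mapsto f(A+tK)$ has $m$ derivatives in the operator norm for all self-adjoint $A$ and all bounded self-adjoint $K$. For bounded $A$ the condition is that the divided difference of order $m$ lies locally in the Haagerup tensor product. We also treat unbounded and unitary operators. For every $m\ge2$ we show that the projective tensor product, on which the earlier sufficient conditions rest, is too small, and that the problem does not reduce to the case $m=1$ for $f^{(m-1)}$. We find the exact rate of rational approximation that guarantees $m$ derivatives.
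\end{abstract}

\maketitle

\section{\bf Introduction}

Let $f$ be a continuous function on $\R$, let $A$ be a self-adjoint operator, and let $K$ be a bounded self-adjoint operator. The subject of this paper is the existence of the $m$th norm derivative of $t\mapsto f(A+tK)$, together with the formula
\begin{equation}\label{main}
\frac{d^m}{dt^m}f(A+tK)\Big|_{t=0}=m!\int\!\cdots\!\int(\dg^mf)(x_0,\dots,x_m)\,dE_A(x_0)K\cdots K\,dE_A(x_m).
\end{equation}
Here $E_A$ is the spectral measure of $A$ and $\dg^mf$ is the divided difference of order $m$.

The study of the first derivative goes back to Daletskii and Krein \cite{DK} and to Birman and Solomyak (see \cite{BS}). It follows from the work of Farforovskaya \cite{F} that $f\in C^1$ is not enough. Peller \cite{P1,P2} proved that membership in the Besov class $B^1_{\infty1}$ suffices, and Arazy, Barton and Friedman \cite{ABF} found a weaker sufficient condition. The class of all operator differentiable functions was studied by Pedersen \cite{Pd} and by Kissin and Shulman \cite{KS}. For $m=1$ the results of \S4 are essentially known; see \cite{KS} and the survey \cite{AP}.

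Higher derivatives were considered by Sten'kin \cite{S}. Peller \cite{P3} defined multiple operator integrals for symbols in the integral projective tensor product $L^\infty\oi\cdots\oi L^\infty$ (see also \cite{ACDS}), and he proved \eqref{main} for $f\in B^m_{\infty1}(\R)\cap B^1_{\infty1}(\R)$. Nikitopoulos \cite{N1,N2,N3} obtained Fr\'echet differentiability and enlarged the class of functions. For bounded $A$ the most general classes that we know of are his $NC^m(\R)$ and $VC^m(\R)$, which are related to a space introduced by Jekel \cite{J}. All these sufficient conditions place $\dg^mf$ in a projective or an integral projective tensor product. Necessary and sufficient conditions of higher order are known for the norms of the Schatten classes $S_p$, $1<p<\infty$, where the answer for bounded $A$ is $f\in C^m$; see \cite{LS,LM}.

In \S4 we give necessary and sufficient conditions for the operator norm and for every $m$. The $m$th derivative exists for all bounded $A$ and $K$ if and only if
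$$
\dg^mf\in C(J)\oh\cdots\oh C(J)\quad\text{for every compact interval }J,
$$
where $\oh$ is the Haagerup tensor product. In that case $A\mapsto f(A)$ is automatically of class $C^m$ in the sense of Fr\'echet, and \eqref{main} holds. We also obtain a criterion for unbounded $A$. It implies that in Peller's theorem the Besov norm can be replaced by a pointwise condition. Unitary operators are treated in \S5.

Two simpler answers suggest themselves, and we disprove both. First, for $m=1$ the Haagerup and projective tensor products coincide by Grothendieck's inequality. This inequality has no general multilinear analogue (cf.\ \cite{V}), but divided differences are very special symbols, and one could hope that the projective condition is still necessary. In \S6 we construct, for each $m\ge2$, a function for which the $m$th derivative always exists, while the integral in \eqref{main} is undefined in the sense of \cite{P3} for some compact $A$. In particular, our class is strictly larger than $NC^m(\R)$ and $VC^m(\R)$.

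Second, one could hope that $f$ has $m$ operator derivatives as soon as $f'$ has $m-1$. In \S7 we show that this fails for every $m\ge2$. We deduce it from a sharp theorem: approximation of $f$ in $C^m$ by rational functions of degree $n$ with error $O(\e_n)$ guarantees $m$ operator derivatives exactly when $\sum\e_nn^{-1}(\log n)^{m-1}<\infty$.

Our criteria are stated in terms of multiplier norms. We do not obtain a description in terms of classical function spaces, and we know of none even for $m=1$.

In \S2 and \S3 we collect what is needed about multiple operator integrals and Besov spaces. Functions are complex valued and Hilbert spaces are separable. The letters $C$ and $c$ denote positive constants that depend only on the order of differentiation.

\section{\bf Multiple operator integrals}

For $f\in C^m(\R)$ the function $\dg^mf$ is continuous and symmetric on $\R^{m+1}$. Its value at $(x_0,\dots,x_m)$ is an average of $f^{(m)}/m!$ over the convex hull of these points.

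Let $J$ be a compact interval or $\R$, and let $\psi$ be a function on $J^{m+1}$. For self-adjoint operators $A_0,\dots,A_m$ with \emph{finite} spectra in $J$ and bounded operators $T_1,\dots,T_m$, put
$$
\G_\psi(A_0,\dots,A_m;T_1,\dots,T_m)=\sum\psi(x_0,\dots,x_m)E_{A_0}(\{x_0\})T_1\cdots T_mE_{A_m}(\{x_m\}).
$$
We write $A$ for the list $A,\dots,A$, and similarly for $K$. Let $\|\psi\|_{{\rm h},J}$ be the supremum of the norms of these operators over all such $A_j$ and all contractions $T_j$. This norm dominates the uniform norm and is lower semicontinuous under pointwise convergence. We set
$$
[f]_{m,J}=\|\dg^mf\|_{{\rm h},J},\qquad[f]_m=[f]_{m,\R},\qquad(\tau_sf)(x)=f(x+s).
$$

For compact $J$, let $\mathcal H_m(J)$ be the closure of the polynomials in $m+1$ variables in the norm $\|\cdot\|_{{\rm h},J}$. By the representation theorem for completely bounded multilinear forms \cite{PS}, this is the Haagerup tensor product of $m+1$ copies of $C(J)$. Our proofs use only the definition just given.

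If $\psi$ is a polynomial, then $\G_\psi$ makes sense for arbitrary self-adjoint $A_j$ with spectra in $J$. Approximating the $A_j$ in norm by operators with finite spectra, we get $\|\G_\psi\|\le\|\psi\|_{{\rm h},J}\prod\|T_j\|$. Hence $\G_\psi$ extends by continuity to $\psi\in\mathcal H_m(J)$. This is our multiple operator integral. For symbols in $C(J)\hat\otimes\cdots\hat\otimes C(J)$ it is the integral of \cite{P3}. Integrals with symbols in Haagerup tensor products were studied in \cite{JTT,ANP}.

We use the following classical fact \cite{DK}, \cite[Theorem 2.3.1]{H}. If $f\in C^k(\R)$, then $A\mapsto f(A)$ is of class $C^k$ on the Hermitian matrices of any fixed size, and
\begin{equation}\label{DK}
D^kf(A)[K_1,\dots,K_k]=\sum_\pi\G_{\dg^kf}(A;K_{\pi(1)},\dots,K_{\pi(k)}),
\end{equation}
where $\pi$ runs over all permutations. For polynomials $f$ this holds for all bounded self-adjoint operators. In particular, $\|D^kf(A)\|\le k![f]_{k,J}$ if the spectrum of $A$ lies in $J$.

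\begin{lem}\label{corner}
We have $\|\psi\|_{{\rm h},J}\le2^m\sup\|\G_\psi(A;K)\|$, where the supremum is over Hermitian matrices $A$ and $K$ of all sizes such that the spectrum of $A$ lies in $J$ and $\|K\|\le1$.
\end{lem}

\begin{proof}
Given $A_j$ and contractions $T_j$, let $A=A_0\oplus\cdots\oplus A_m$. Let $K$ have blocks $T_j$ in the positions $(j-1,j)$, blocks $T_j^*$ in the positions $(j,j-1)$, and zeros elsewhere. Then $\|K\|\le2$, and the $(0,m)$ block of $\G_\psi(A;K)$ is $\G_\psi(A_0,\dots,A_m;T_1,\dots,T_m)$. Compress to an increasing sequence of finite-dimensional subspaces that reduce $A$ and have dense union, and pass to the strong limit.
\end{proof}

Thus a function $f\in C^1(\R)$ is operator Lipschitz exactly when $[f]_1<\infty$, as is well known \cite{AP}.

We say that a function $w\ge0$ on $\R$ \emph{controls} $\psi$ if
$$
|(\G_\psi u,v)|\le\|w(A_m)^{1/2}u\|\,\|w(A_0)^{1/2}v\|
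$$
for all $A_j$ with finite spectra, all contractions $T_j$ and all vectors $u,v$. In that case $\|\psi\|_{{\rm h},\R}\le\sup w$.

\begin{lem}\label{control}
{\rm(a)} If $w_j$ controls $\psi_j$, then $\sum|c_j|w_j$ controls $\sum c_j\psi_j$. The same holds for absolutely convergent integrals.

{\rm(b)} Let $\psi=\alpha(x_0)^{\rm t}B_1(x_1)\cdots B_{m-1}(x_{m-1})\alpha(x_m)$, where $\alpha$ is a column function and the $B_j$ are bounded matrix functions. Then $\|\alpha(x)\|^2\prod_j\sup\|B_j\|$ controls $\psi$.
\end{lem}

\begin{proof}
Part (a) is the Cauchy--Schwarz inequality. Part (b) follows from
$$
\G_\psi=\alpha(A_0)^{\rm t}(T_1\otimes I)B_1(A_1)\cdots B_{m-1}(A_{m-1})(T_m\otimes I)\alpha(A_m).\qedhere
$$
\end{proof}

\section{\bf Besov spaces}

Fix a smooth function $\phi\ge0$ supported in $[1/2,2]$ such that $\sum_{n\in\Z}\phi(2^{-n}\xi)=1$ for $\xi>0$. Let $W_n$ have Fourier transform $\phi(2^{-n}|\xi|)$. The homogeneous Besov class $B^m_{\infty1}(\R)$ is defined, modulo polynomials, by the condition $\sum_{n\in\Z}2^{nm}\|f*W_n\|_\infty<\infty$. We need a pointwise form of the basic estimate of \cite{P3}. Let $P_y(x)=y/(\pi(x^2+y^2))$.

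\begin{lem}\label{band}
Let $g$ be bounded, with Fourier transform supported in $[-2\sigma,2\sigma]$, and let $k\ge1$. Then $C\sigma^kP_{1/\sigma}*|g|$ controls $\dg^kg$.
\end{lem}

\begin{proof}
The function $g$ is entire and bounded in horizontal strips. Let $\gamma$ be the boundary of the strip $|\operatorname{Im}z|<1/\sigma$. Then
$$
(\dg^kg)(x_0,\dots,x_k)=\frac1{2\pi i}\int_\gamma\frac{g(z)\,dz}{(z-x_0)\cdots(z-x_k)}.
$$
By Lemma \ref{control}, this function is controlled by
$$
\frac{\sigma^{k-1}}{2\pi}\int_\gamma\frac{|g(z)|\,|dz|}{|z-x|^2}=\frac{\sigma^k}2\sum_\pm\big(P_{1/\sigma}*|g(\cdot\pm i/\sigma)|\big)(x).
$$
Now $g(\cdot\pm i/\sigma)$ is the convolution of $g$ with $\sigma\kappa_\pm(\sigma\,\cdot)$ for fixed Schwartz functions $\kappa_\pm$. Hence $|g(\cdot\pm i/\sigma)|\le CP_{1/\sigma}*|g|$. Finally, $P_y*P_y=P_{2y}\le2P_y$.
\end{proof}

If $g^{(j)}$ is bounded, then $\|g*W_n\|_\infty\le C2^{-nj}\|g^{(j)}\|_\infty$. If this is so for $j=k-1$ and $j=k+1$, then $g^{(k)}=\sum_n(g*W_n)^{(k)}$ uniformly, and Lemma \ref{band} gives
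\begin{equation}\label{smooth}
[g]_k\le C\big(\|g^{(k-1)}\|_\infty+\|g^{(k+1)}\|_\infty\big).
\end{equation}
We note two consequences. A function that is smooth near a compact interval $J$ is a limit of polynomials in the seminorm $[\,\cdot\,]_{m,J}$: approximate it in $C^{m+1}$ near $J$ and apply \eqref{smooth} to the difference multiplied by a cutoff function. Also, if all derivatives of $g$ of positive order are bounded, then
\begin{equation}\label{shift}
[\tau_sg-g]_m\le|s|\,[g']_m\to0\quad\text{as }s\to0.
\end{equation}

\section{\bf The case of self-adjoint operators}

We first state the results for bounded and for arbitrary self-adjoint operators.

\begin{thm}\label{bdd}
Let $m\ge1$ and let $f$ be continuous on $\R$. The following are equivalent:

{\rm(i)} for all bounded self-adjoint $A$ and $K$, the function $t\mapsto f(A+tK)$ is $m$ times differentiable in the norm;

{\rm(ii)} the map $A\mapsto f(A)$ is of class $C^m$ in the sense of Fr\'echet on the bounded self-adjoint operators;

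{\rm(iii)} $f\in C^m(\R)$ and $\dg^mf\in\mathcal H_m(J)$ for every compact interval $J$;

{\rm(iv)} $f\in C^m(\R)$, and for every compact interval $J$ there are polynomials $p_n$ with $[f-p_n]_{m,J}\to0$.

Under these conditions \eqref{DK} holds for $k=m$ and all bounded self-adjoint operators. In particular, \eqref{main} holds.
\end{thm}

For unbounded $A$ we assume that $f(x)=O(|x|)$ at infinity. This loses nothing, since it follows from the boundedness of $f(A+I)-f(A)$ for all $A$. The operator $\Phi_A(K)=f(A+K)-f(A)$ is then defined on the domain of $A$. If it is bounded, we identify it with its closure.

\begin{thm}\label{unb}
Let $m\ge1$ and let $f$ be continuous on $\R$, with $f(x)=O(|x|)$ at infinity. The following are equivalent:

{\rm(i)} for all self-adjoint $A$ and all bounded self-adjoint $K$, the operators $\Phi_A(tK)$ are bounded and are $m$ times differentiable in $t$ in the norm;

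{\rm(ii)} for every self-adjoint $A$ the map $\Phi_A$ takes bounded values and is of class $C^m$ in the sense of Fr\'echet, and its derivatives of orders $1,\dots,m$ are bounded and uniformly continuous, uniformly in $A$;

{\rm(iii)} $f\in C^m(\R)$, $[f]_1<\infty$, $[f]_m<\infty$, and $[\tau_sf-f]_m\to0$ as $s\to0$.

Under these conditions \eqref{main} holds, the integral being the strong limit of the integrals for the operators $AE_A([-n,n])$.
\end{thm}

\begin{cor}\label{point}
Let $f$ be operator Lipschitz, and suppose that the series
$$
\sum_{n\ge0}2^{nm}\big(P_{2^{-n}}*|f*W_n|\big)(x)
$$
converges uniformly on $\R$. Then $f$ satisfies the conditions of Theorem \ref{unb}.
\end{cor}

Functions in $B^1_{\infty1}(\R)$ with bounded derivative are operator Lipschitz \cite{P2}, so the corollary contains Peller's theorem. It also applies to $\sum_{j\ge1}j^{-1}16^{-jm}W_0(16^j(x-2^{-j}))$, which is not in $B^m_{\infty1}$. For $m=1$ the condition is of the type introduced in \cite{ABF}.

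Let $0<R\le\infty$. We say that $f\in C^m(\R)$ has \emph{property $T_R$} if the following holds for Hermitian matrices of all sizes with $\|A\|\le R$. The derivatives $D^kf(A)$, $1\le k\le m$, are uniformly bounded, and
\begin{equation}\label{taylor}
\Big\|f(A+K)-\sum_{k=0}^m\frac1{k!}D^kf(A)[K,\dots,K]\Big\|\le\e(\|K\|)\|K\|^m
\end{equation}
for small $\|K\|$, with a single nondecreasing function $\e$ such that $\e(0+)=0$. The direct sum argument in the next lemma is familiar from the case $m=1$; cf.\ \cite{KS,AP}.

\begin{lem}\label{sum}
Condition {\rm(i)} of Theorem \ref{bdd} implies property $T_R$ for all $R<\infty$. Condition {\rm(i)} of Theorem \ref{unb} implies property $T_\infty$.
\end{lem}

\begin{proof}
Take $K=I$ and a diagonal $A$ whose eigenvalues are dense in $[-R,R]$. Then $t\mapsto\tau_tf-f$ is $m$ times differentiable in the space of bounded continuous functions on $[-R,R]$ (on $\R$ if $R=\infty$). Hence $f\in C^m(\R)$.

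Choose pairs of Hermitian matrices $(A_n,K_n)$ with $\|A_n\|\le R$ and $\|K_n\|\le1$ that are dense among such pairs of each size. Put $A=\bigoplus A_n$, $K=\bigoplus K_n$ and $F(t)=f(A+tK)-f(A)$. The bounded operator $F^{(k)}(0)$ is the direct sum of the matrices $D^kf(A_n)[K_n,\dots,K_n]$. Taylor's formula with Peano's remainder for $F$ therefore bounds these matrices, and the remainders of $f(A_n+tK_n)$, uniformly in $n$. By continuity the bounds hold for all pairs. Polarization bounds the norms of the multilinear maps $D^kf(A)$.
\end{proof}

\begin{lem}\label{conv}
Let $f$ have property $T_R$, $R>1$, and let $J=[-R+1,R-1]$, or $J=\R$ if $R=\infty$. Then $[f]_{k,J}<\infty$ for $1\le k\le m$, and $[\tau_sf-f]_{m,J}\to0$ as $s\to0$.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{DK} and Lemma \ref{corner}. Let $A$ and $K$ be Hermitian matrices such that the spectrum of $A$ lies in $J$ and $\|K\|\le1$. For small $s$ consider
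$$
\Delta=\sum_{j=0}^m(-1)^{m-j}\binom mjf(A+sI+jsK).
$$
Apply \eqref{taylor} to each term, first with center $A$ and then with center $A+sI$. In both cases the Taylor polynomial is a polynomial in $j$ of degree at most $m$, and the alternating sum picks out $m!$ times the coefficient of $j^m$. Thus $\Delta$ differs from each of
$$
s^mD^mf(A)[K,\dots,K]\quad\text{and}\quad s^mD^mf(A+sI)[K,\dots,K]
$$
by at most $C\e((m+1)|s|)|s|^m$. Since $D^mf(A+sI)=D^m(\tau_sf)(A)$, Lemma \ref{corner} gives $[\tau_sf-f]_{m,J}\le C\e((m+1)|s|)$.
\end{proof}

Let $\vartheta_\delta$ be a smooth probability density supported in $[-\delta,\delta]$. Then
\begin{equation}\label{moll}
[f-f*\vartheta_\delta]_{m,J}\le\sup_{|s|\le\delta}[\tau_sf-f]_{m,J}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{bdd}]
The implications (ii)$\Rightarrow$(i) and (iv)$\Rightarrow$(iii) are trivial. Each of (i) and (iii) implies that $[\tau_sf-f]_{m,J}\to0$ for all compact $J$. For (i) this follows from Lemmas \ref{sum} and \ref{conv}. For (iii), approximate $\dg^mf$ by a polynomial over a larger interval; the translates of a polynomial depend continuously on $s$. By \eqref{moll} and the approximation of smooth functions in \S3, we obtain (iv).

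The implication (iv)$\Rightarrow$(ii) is the polynomial approximation argument of \cite{DK,N1,N3}. Let $J=[-R,R]$. Adding polynomials of degree less than $m$, we may assume that $p_n^{(k)}(0)=f^{(k)}(0)$ for $k<m$. Since $p_n^{(m)}\to f^{(m)}$ uniformly on $J$, also $p_n\to f$ uniformly on $J$. By \eqref{DK}, the derivatives $D^mp_n$ converge uniformly on the ball $\|A\|<R$. The lower derivatives at $A=0$ do not depend on $n$, so they too converge uniformly on the ball. Hence the limit is of class $C^m$, and \eqref{DK} passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unb}]
The implication (ii)$\Rightarrow$(i) is trivial, and (i)$\Rightarrow$(iii) follows from Lemmas \ref{sum} and \ref{conv}. Assume (iii).

We first consider matrices. The function $g=f*\vartheta_\delta$ has $[g]_{m+1}<\infty$ by \eqref{smooth}, and
$$
\|D^mf(A)-D^mf(B)\|\le2\,m!\,[f-g]_m+(m+1)!\,[g]_{m+1}\|A-B\|.
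$$
By \eqref{moll}, $D^mf$ has a modulus of continuity that does not depend on the size of the matrices. The derivatives $Df$ and $D^mf$ are uniformly bounded. So are the intermediate ones, by the Landau--Kolmogorov inequality along lines and polarization. Thus $Df,\dots,D^mf$ have a common bound $M$ and a common modulus of continuity $\beta$ for all sizes.

Next, suppose that maps $\Phi_n$ have derivatives of orders $1,\dots,m$ with bound $M$ and modulus $\beta$, and that $\Phi_n(K)\to\Phi(K)$ strongly for each $K$. We claim that $\Phi$ has the same properties and that the derivatives converge strongly. Indeed, for $1\le k\le m$,
$$
\|D^{k-1}\Phi_n(K+H)-D^{k-1}\Phi_n(K)-D^k\Phi_n(K)[H,\cdot\,]\|\le\beta(\|H\|)\|H\|.
$$
So the $k$th derivatives are limits of difference quotients of the $(k-1)$st, uniformly in $n$. By induction on $k$ they converge strongly on any fixed arguments. The limits inherit the bound $M$, the modulus $\beta$ and the displayed inequality, which proves the claim.

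Now let $A$ be self-adjoint. Choose increasing finite rank projections $Q_n$ such that the union $\mathcal D$ of their ranges is a core for $A$. Put
$$
\Phi_n(K)=f(Q_n(A+K)Q_n)-f(Q_nAQ_n).
$$
The operators $B_n=Q_n(A+K)Q_n$ converge to $B=A+K$ on the core $\mathcal D$. Hence $h(B_n)\to h(B)$ strongly for every bounded continuous $h$ \cite[Theorems VIII.20 and VIII.25]{RS}. Taking $h(x)=f(x)/(x+i)$, we get $f(B_n)\xi\to f(B)\xi$ for $\xi\in\mathcal D$. Since $\|\Phi_n(K)\|\le M\|K\|$ and $\Phi_A(K)$ is continuous in the graph norm of $A$, the operator $\Phi_A(K)$ is bounded and is the strong limit of $\Phi_n(K)$. The claim gives (ii).

The same argument applies to $\Phi_n=\Phi_{A_n}$ with $A_n=AE_A([-n,n])$. Together with Theorem \ref{bdd}, it gives \eqref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{point}]
Put $g_N=f-\sum_{n\ge N}f*W_n$. This is the convolution of $f$ with a Schwartz function. So $g_N$ is operator Lipschitz and all its derivatives of positive order are bounded. By \eqref{smooth} and \eqref{shift}, it satisfies condition (iii) of Theorem \ref{unb}. By Lemmas \ref{band} and \ref{control}, the series $\sum_{n\ge0}f*W_n$ converges in the seminorm $[\,\cdot\,]_m$, and it converges uniformly together with its derivatives up to order $m$. Hence $f\in C^m(\R)$ and $[f-g_N]_m\to0$, so $f$ satisfies (iii).
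\end{proof}

\section{\bf The case of unitary operators}

In \cite{P3} the class $B^m_{\infty1}$ on the unit circle $\T$ was considered as a sufficient condition for the following problem.

\begin{thm}
Let $\varphi\in C(\T)$ and $f(x)=\varphi(e^{ix})$. The function $t\mapsto\varphi(e^{itA}U)$ is $m$ times differentiable in the norm for all unitary $U$ and all bounded self-adjoint $A$ if and only if $f$ satisfies the conditions of Theorem \ref{bdd}.
\end{thm}

\begin{proof}
Take a finite smooth partition of unity $\chi_j$ on $\T$ and real functions $\theta_j\in C^\infty(\T)$ such that $\theta_j$ is a branch of the argument on the support of $\chi_j$. Then
\begin{equation}\label{part}
\varphi(U)=\sum_j\chi_j(U)f(\theta_j(U)).
\end{equation}
Termwise differentiation of Fourier series shows that $\chi_j(e^{itA}U)$ and $\theta_j(e^{itA}U)$ are smooth in $t$. Sufficiency now follows from Theorem \ref{bdd}(ii) and the chain rule.

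For necessity, taking $A=I$ gives $f\in C^m(\R)$ as in Lemma \ref{sum}. By \eqref{part}, $\varphi$ then defines a $C^m$ map on the unitary matrices of each size. The direct sum argument of Lemma \ref{sum} shows that the maps $H\mapsto\varphi(e^{iH}U)$ have bounded derivatives at $H=0$ and satisfy the analogue of \eqref{taylor}, uniformly over all unitary matrices $U$.

For Hermitian matrices $B$ and $K$ with $\|K\|\le1/2$, put $H_B(K)=-i\log(e^{i(B+K)}e^{-iB})$. This matrix is Hermitian, and $H_B(0)=0$. By the Dyson series, the derivatives of $H_B$ of each order are bounded independently of $B$ and of the size. Substituting $H=H_B(K)$ and $U=e^{iB}$, we see that $f(B+K)=\varphi(e^{iH}U)$ has property $T_\infty$. By Lemma \ref{conv}, $f$ satisfies the conditions of Theorem \ref{unb}, and hence those of Theorem \ref{bdd}.
\end{proof}

\section{\bf Projective tensor products}

Recall that $\psi\in L^\infty(E)\oi\cdots\oi L^\infty(E)$ means that
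$$
\psi(x_0,\dots,x_m)=\int\prod_ja_j(x_j,q)\,d\sigma(q),\qquad\int\prod_j\|a_j(\cdot,q)\|_{L^\infty(E)}\,d\sigma(q)<\infty.
$$

\begin{thm}\label{proj}
Let $m\ge2$. There are a bounded function $f$ satisfying the conditions of Theorem \ref{unb} and a compact self-adjoint operator $A$ such that
$$
\dg^mf\notin L^\infty(E_A)\oi\cdots\oi L^\infty(E_A).
$$
\end{thm}

We begin with a construction that will be used again in \S7, and in which any $m\ge1$ is allowed.

\medskip

{\bf Functions built on a tree.} Suppose that for each $k$ in a finite or infinite range $1,2,\dots$ we are given a finite set $F_k\subset\R$ and a rational function $g_k$ that has no real poles and vanishes at infinity. We assume that $\sum\|g_k^{(m)}\|_\infty<\infty$. Let $\Omega_k=F_1\times\cdots\times F_k$ be the set of words of length $k$, with $\Omega_0$ consisting of the empty word. For each word $\om$ let a number $c_\om$ with $|c_\om|\le1$ be given.

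Choose scales $s_k>0$. For $\om=(y_1,\dots,y_k)$ put $x_\om=s_1y_1+\dots+s_ky_k$, and let $X_\om$ be the set of points $x_{\om'}$ such that $\om'$ begins with $\om$. Define
$$
G_k(x)=s_k^m\sum_{\om\in\Omega_{k-1}}c_\om g_k\Big(\frac{x-x_\om}{s_k}\Big),\qquad f=\sum_kG_k.
$$

\begin{lem}\label{tree}
Let $\eta_k>0$. If each $s_k$ is sufficiently small in terms of the preceding scales, then all $x_\om$ lie in $[-1,1]$, $f\in C^m(\R)$, and $\|G_k^{(m)}\|_\infty\le2\|g_k^{(m)}\|_\infty$. Moreover, for each $\om\in\Omega_{k-1}$ there is a constant $\kappa_\om$ such that
$$
\big|(\dg^mf)(z_0,\dots,z_m)-\kappa_\om-c_\om(\dg^mg_k)(y_0,\dots,y_m)\big|\le\eta_k
$$
whenever $y_j\in F_k$, $y_0\ne y_m$ and $z_j\in X_{\om y_j}$.
\end{lem}

\begin{proof}
We can keep the points $x_\om$ of each generation distinct and inside $(-1,1)$. Since $g_k^{(m)}$ vanishes at infinity, the bound for $G_k^{(m)}$ holds for small $s_k$. For $j<m$ we have $\|G_k^{(j)}\|_\infty=O(s_k)$, so we can ensure that $f\in C^m(\R)$.

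Write $f=f_-+G_k+f_+$, where $f_-=\sum_{j<k}G_j$, and put $\kappa_\om=f_-^{(m)}(x_\om)/m!$. As $s_k\to0$, uniformly for $z_j=x_\om+O(s_k)$, the value $\dg^mf_-(z)$ tends to $\kappa_\om$, and the terms of $G_k$ indexed by words other than $\om$ contribute $o(1)$ to $\dg^mG_k(z)$. Fix $s_k$ so that these errors total less than $\eta_k/2$.

The term indexed by $\om$ contributes $c_\om\dg^mg_k$ evaluated at the points $(z_j-x_\om)/s_k$. These points are as close to the $y_j$ as we wish if the later scales are small. Then $|z_0-z_m|$ is also bounded below, and
$$
|\dg^mf_+(z)|\le2\|f_+^{(m-1)}\|_\infty/|z_0-z_m|
$$
is as small as we wish if the later scales are small. Distributing the permitted errors over the later generations by a geometric series, we impose only finitely many smallness conditions on each scale.
\end{proof}

Suppose further that $\mu_k$ is a probability measure with support $F_k$. Suppose that $\lambda_k$ is a linear functional on functions on $F_k^{m+1}$ that annihilates constants and involves only points with $y_0\ne y_m$. We then call $\lambda_k$ \emph{admissible}.

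Fix $L$, and let $Y$ be a random word of length $L$ whose letters are independent with laws $\mu_k$. Let $\nu$ be the law of $x_Y$, and let $\mu(\om)$ be the probability that $Y$ begins with $\om$. For a function $a$ on the support of $\nu$, for $\om\in\Omega_{k-1}$ and for $y\in F_k$, let $a^\om(y)$ be the conditional expectation of $a(x_Y)$ given that $Y$ begins with $\om y$. Since martingale differences are orthogonal,
\begin{equation}\label{mart}
\sum_{k\le L}\sum_{\om\in\Omega_{k-1}}\mu(\om)\Var_{\mu_k}a^\om\le\|a\|^2_{L^2(\nu)}.
\end{equation}
Define a functional on functions on $(\operatorname{supp}\nu)^{m+1}$ by
$$
\Lambda(a_0\otimes\cdots\otimes a_m)=\sum_{k\le L}\sum_{\om\in\Omega_{k-1}}\mu(\om)\lambda_k(a_0^\om\otimes\cdots\otimes a_m^\om).
$$
Lemma \ref{tree}, with $\eta_k\|\lambda_k\|\le2^{-k}$, gives
\begin{equation}\label{pair}
\Big|\Lambda(\dg^mf)-\sum_{k\le L}\lambda_k(\dg^mg_k)\sum_{\om\in\Omega_{k-1}}\mu(\om)c_\om\Big|\le1.
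\end{equation}

The next lemma provides the data for Theorem \ref{proj}.

\begin{lem}\label{block}
Let $m\ge2$. For every positive integer $R$ there are $F$, $g$, $\mu$ and an admissible $\lambda$ as above, and a continuous function $w$ vanishing at infinity, such that:

{\rm(a)} $w$ controls $\dg^mg$, and $\int w\,d\mu\le60$;

{\rm(b)} $|\lambda(\dg^mg)|\ge c\sqrt R$;

{\rm(c)} $|\lambda(a_0\otimes\cdots\otimes a_m)|\le C(\Var_\mu a_0+\Var_\mu a_1+\Var_\mu a_m)$ whenever all $|a_j|\le1$.
\end{lem}

\begin{proof}
Let $\e>0$ be small in terms of $R$. For $1\le r\le R$ put
$$
\xi_r=\frac rR,\qquad\ell_r=\e2^{-r},\qquad p_r=\frac{\ell_r^2}R,\qquad u_r(x)=\frac1{x-\xi_r-i\ell_r},\qquad b_r=\ell_ru_r.
$$
For small $\e$ we have $\sum_r|b_r|\le2$ on $\R$. Let $g=(-1)^m\sum_r\ell_r^{m-1}u_r$, so that
$$
\dg^mg=\sum_ru_r(x_0)b_r(x_1)\cdots b_r(x_{m-1})u_r(x_m).
$$
The set $F$ consists of the pairs $\{\xi_r,\xi_r+\ell_r\}$ and the pair $\{-1,-2\}$. The measure $\mu$ gives mass $p_r$ to each point of the $r$th pair, and mass $p_0=\frac12-\sum_{r\ge1}p_r\ge\frac14$ to each of $-1$ and $-2$. Put $d_ra=a(\xi_r)-a(\xi_r+\ell_r)$ and $d_0a=a(-1)-a(-2)$, and define the admissible functional
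$$
\lambda(a_0\otimes\cdots\otimes a_m)=\sum_{r=1}^R\sqrt{p_r}\,(d_ra_0)\cdots(d_ra_{m-1})(d_0a_m).
$$

(a) Choose continuous functions $h_1,h_2$ supported in $(-3,0)$ with $h_i(-j)=\delta_{ij}$ for $i,j\in\{1,2\}$. Let $\alpha$ be the column with entries
$$
h_1,\quad h_2,\quad u_r-u_r(-1)h_1-u_r(-2)h_2\quad(1\le r\le R).
$$
Let $\delta_r$ be the standard basis of $\mathbb C^R$, and let $e_r$ be the column $(u_r(-1),u_r(-2),\delta_r)$. Then $u_r=e_r^{\rm t}\alpha$ and $\|e_r\|^2\le3$. The function $\dg^mg$ has the form in Lemma \ref{control}(b). For $m=2$ take $B_1=\sum b_re_re_r^{\rm t}$. For $m\ge3$ take
$$
B_1=\sum b_re_r\delta_r^{\rm t},\qquad B_j=\sum b_r\delta_r\delta_r^{\rm t}\quad(1<j<m-1),\qquad B_{m-1}=\sum b_r\delta_re_r^{\rm t}.
$$
In both cases the product of the norms is at most $12$, so $w=12\|\alpha\|^2$ controls $\dg^mg$. We have $w(-1)=w(-2)=12$. On the $r$th pair, $\|\alpha\|^2\le\ell_r^{-2}+4R^3\le2\ell_r^{-2}$. Hence $\int w\,d\mu\le12+48$.

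(b) We have $d_ru_r=(i-1)/(2\ell_r)$, while $d_ru_{r'}\to0$ as $\e\to0$ if $r'\ne r$. Therefore
$$
\lim_{\e\to0}|\lambda(\dg^mg)|=\frac{2^{-m/2}}{\sqrt R}\sum_{r=1}^R\frac1{(1+\xi_r)(2+\xi_r)}\ge\frac{2^{-m/2}}6\sqrt R.
$$

(c) Note that $\sum_{r\ge0}p_r|d_ra|^2\le2\Var_\mu a$. Put $t_r=|d_ra_0|\,|d_ra_1|\le4$. Since $\sum_{r'\ge r}\sqrt{p_{r'}}\le2\sqrt{p_r}$ for $r\ge1$,
$$
\Big(\sum_{r\ge1}\sqrt{p_r}\,t_r\Big)^2\le16\sum_{r\ge1}p_rt_r\le16(\Var_\mu a_0+\Var_\mu a_1).
$$
Also $|d_0a_m|^2\le8\Var_\mu a_m$. It remains to observe that
$$
|\lambda(a_0\otimes\cdots\otimes a_m)|\le2^{m-2}|d_0a_m|\sum_{r\ge1}\sqrt{p_r}\,t_r.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{proj}]
Fix $R$ and an integer $L\ge\sup w$. Use the data of Lemma \ref{block} in each of the generations $1,\dots,L$. For $\om=(y_1,\dots,y_k)$ put $S(\om)=\sum_jw(y_j)$. Let $c_\om=1$ if $S(\om)\le120L$, and $c_\om=0$ otherwise. By Markov's inequality, $\sum_{\om\in\Omega_{k-1}}\mu(\om)c_\om\ge1/2$ for $k\le L$. Thus \eqref{pair}, \eqref{mart} and parts (b) and (c) of the lemma give
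\begin{equation}\label{two}
|\Lambda(\dg^mf)|\ge cL\sqrt R-1,\qquad|\Lambda(a_0\otimes\cdots\otimes a_m)|\le C\prod_j\|a_j\|_\infty.
\end{equation}

We now estimate $[f]_m$. By Lemma \ref{control}(a), $\dg^mf$ is controlled by $w_L$, where $w_0=0$ and
$$
w_k(x)=w_{k-1}(x)+\sum_{\om\in\Omega_{k-1}}c_\om w\Big(\frac{x-x_\om}{s_k}\Big).
$$
Recall that $w$ is continuous and vanishes at infinity. Hence, as $s_k\to0$, we have $w_k(x_{\om y})\to w_{k-1}(x_\om)+c_\om w(y)$ and
$$
\limsup\,\sup w_k\le\max\Big\{\sup w_{k-1},\ \max_{c_\om=1}w_{k-1}(x_\om)+\sup w\Big\}.
$$
So we can choose the scales inductively in such a way that $w_k(x_\om)\le S(\om)+k$ for $\om\in\Omega_k$ and $\sup w_k\le121L+k$. It follows that $[f]_m\le122L$.

Put $f_R(x)=L^{-1}s^mf(x/s)$, where $0<s\le1/R$. Then $[f_R]_m\le122$. Since $m\ge2$, we also have $\|f_R\|_\infty+[f_R]_1\le1$ for small $s$. Dilating $\Lambda$ accordingly, we obtain a functional $\Lambda_R$ on functions on $Z_R^{m+1}$, where $Z_R$ is a finite subset of $[-1/R,1/R]$. It satisfies the second inequality in \eqref{two}, and $|\Lambda_R(\dg^mf_R)|\ge c\sqrt R-1$.

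The bounded functions satisfying condition (iii) of Theorem \ref{unb} form a Banach space with the norm $\|f\|_\infty+[f]_1+[f]_m$. By \eqref{smooth} and \eqref{shift}, it contains the functions $f_R$, and they form a bounded set in it. By the uniform boundedness principle, it contains a function $f$ with $\sup_R|\Lambda_R(\dg^mf)|=\infty$.

Let $A$ be a diagonal operator whose eigenvalues are simple and are the points of $\bigcup Z_R$. It is compact. If $\dg^mf$ belonged to the integral projective tensor product associated with $E_A$, the second inequality in \eqref{two} would bound $\Lambda_R(\dg^mf)$ uniformly in $R$. This is a contradiction.
\end{proof}

\section{\bf Rational approximation}

A rational function has degree at most $n$ if it is a quotient of two polynomials of degree at most $n$. For $f\in C^m(\R)$ and a compact interval $J$, put
$$
\rho_n(f,J)=\inf_r\|f^{(m)}-r^{(m)}\|_{C(J)},
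$$
where $r$ runs over the rational functions of degree at most $n$ without poles in $J$.

\begin{thm}\label{rat}
Let $m\ge1$, and let the positive numbers $\e_n$ decrease to $0$. The following are equivalent:

{\rm(i)} every $f\in C^m(\R)$ such that $\rho_n(f,J)=O(\e_n)$ for each $J$ satisfies the conditions of Theorem \ref{bdd};

{\rm(ii)} $\sum_{n\ge2}\e_nn^{-1}(\log n)^{m-1}<\infty$.
\end{thm}

If $f$ satisfies the conditions of Theorem \ref{bdd} of order $m\ge2$, then $f'$ satisfies those of order $m-1$, because $f'(A)=Df(A)[I]$. The converse fails.

\begin{cor}\label{hier}
For every $m\ge2$ there is $f\in C^m(\R)$ that does not satisfy the conditions of Theorem \ref{bdd} of order $m$, while $f'$ satisfies those of order $m-1$.
\end{cor}

For the implication (ii)$\Rightarrow$(i) we use the following theorem of Caspers and Reimann \cite[Theorem A]{CR}. It is used nowhere else in the proof. If $g\in C^m(\R)$ and $2\le p<\infty$, then
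\begin{equation}\label{CR}
\|\G_{\dg^mg}(A;T_1,\dots,T_m)\|_{S_p}\le Cp^m\|g^{(m)}\|_\infty\prod_j\|T_j\|_{S_{mp}}
\end{equation}
for Hermitian matrices $A$ and arbitrary matrices $T_j$. (The version for multipliers of integral kernels on $L^2(\R)$ implies this one: use kernels that are constant on products of short intervals and the continuity of $\dg^mg$.)

\begin{lem}\label{bern}
If $r$ is a rational function of degree at most $n$, $n\ge1$, without poles in $J$, then $[r]_{m,J}\le C(\log(n+2))^m\|r^{(m)}\|_{C(J)}$.
\end{lem}

\begin{proof}
Let $q$ be the denominator of $r$. By induction on $m$, the function $q(x_0)\cdots q(x_m)\dg^mr$ is a polynomial of degree at most $n$ in each variable. So $\dg^mr$ is a linear combination of products of the functions $v_i(x)=x^i/q(x)$, $0\le i\le n$.

Let $A$ and $K$ be as in Lemma \ref{corner}, and let $\xi$ be a unit vector. Let $Q$ be the projection onto the span of the vectors $v_{i_j}(A)K\cdots Kv_{i_m}(A)\xi$, $1\le j\le m$. Its rank is at most $m(n+1)^m$, and
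$$
\G_{\dg^mr}(A;K)\xi=\G_{\dg^mr}(A;KQ)\xi.
$$
Extend $r$ from $J$ to $\R$ by its Taylor polynomials of degree $m$ at the endpoints, and apply \eqref{CR} with $p=2\log(n+2)$. Since $\|KQ\|_{S_{mp}}^m\le(m(n+1)^m)^{1/p}\le C$, the result follows from Lemma \ref{corner}.
\end{proof}

The converse estimate rests on iterated triangular truncation. For $m=1$ this source of logarithms goes back to Kato \cite{K} and Davies \cite{D}. Related lower bounds in $S_p$ for the function $x^{m-1}|x|$ are given in \cite{CR}.

\begin{lem}\label{block2}
For each $N\ge2$ there are a set $F$ of $2N+2$ points, a probability measure $\mu$ with support $F$, an admissible functional $\lambda$, and a rational function $g$ of degree at most $2N$ that has no real poles and vanishes at infinity, such that:

{\rm(a)} $\|g^{(m)}\|_\infty\le C$, and $|\lambda(\dg^mg)|\ge c(\log N)^m$ for large $N$;

{\rm(b)} $\lambda(a_0\otimes\cdots\otimes a_m)=(Ta_1(B)T\cdots a_{m-1}(B)T\,Va_m,\,V'\bar a_0)$, where $T$ is a contraction, $B$ is self-adjoint with spectrum in $F$, and $V,V'$ are linear maps with $\|Va\|^2,\|V'a\|^2\le16\Var_\mu a$.
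\end{lem}

\begin{proof}
Let $q>0$ be small in terms of $N$. Put $t_j=q^{2j}$ and $y_n=q^{2n+1}$, and let $F=\{y_{-1},y_0,\dots,y_{2N}\}$. Define
$$
g(x)=(-1)^m\sum_{j=1}^{2N}(-1)^{j-1}\frac{(it_j)^{m+1}}{x+it_j},\qquad\text{so that}\qquad\dg^mg=\sum_{j=1}^{2N}(-1)^{j-1}\prod_{l=0}^m\frac{it_j}{x_l+it_j}.
$$
For each real $x$, the variation of $t\mapsto(it/(x+it))^{m+1}$ on $(0,\infty)$ is at most $(m+1)\pi/2$. Hence $\|g^{(m)}\|_\infty\le C$. As $q\to0$, the value of $\dg^mg$ at $(y_{n_0},\dots,y_{n_m})$ tends to a number $\psi(n_0,\dots,n_m)$. This number is $1$ if $\min n_l$ is odd and positive, and is $0$ otherwise.

We work in $L^2(0,2)$. Let $T$ be the compression to this space of the Riesz projection $\mathbb P_+$ of $L^2(\R)$. Put $b(t)=\min\{N,\lfloor Nt\rfloor\}$, let $B$ be multiplication by $y_{2b(t)}$, and set
$$
(Va)(t)=a(y_{2b(t)})-a(y_0),\qquad(V'a)(t)=\big(a(y_{2\lceil Nt\rceil-1})-a(y_{-1})\big)1_{(0,1)}(t).
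$$
Let $\mu$ be the average of four measures: the law of $y_{2b(t)}$ for $t$ uniform in $(0,2)$, the law of $y_{2\lceil Nt\rceil-1}$ for $t$ uniform in $(0,1)$, and the point masses at $y_0$ and $y_{-1}$. The bounds for $V$ and $V'$ follow by inserting the $\mu$-mean of $a$. Define $\lambda$ by (b). It annihilates constants and involves only points with $n_0$ odd and $n_m$ even, so it is admissible.

The function $\psi$ vanishes if $n_0=-1$ or $n_m=0$. Also, $\psi(2k-1,2b_1,\dots,2b_m)$ is the indicator of the event that all $b_l\ge k$. Let $\Pi_k$ be multiplication by the indicator of $(k/N,2)$. Then
$$
\lim_{q\to0}\lambda(\dg^mg)=\sum_{k=1}^N\int_{(k-1)/N}^{k/N}\big((T\Pi_k)^m1\big)(t)\,dt.
$$

We compute the integrand. The function $\ell(z)=\log\frac{z-2}{z-k/N}$ is analytic off $[k/N,2]$ and vanishes at infinity. Its boundary values $\ell_\pm$ from the two half-planes satisfy $\ell_+-\ell_-=2\pi i$ on $(k/N,2)$, and they coincide elsewhere. Define polynomials $Q_j$ of degree $j$ by $Q_0=1$ and, for $j\ge1$,
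$$
Q_j(0)=0,\qquad Q_j(z)-Q_j(z-2\pi i)=Q_{j-1}(z).
$$
For $j\ge1$ the function $Q_j(\ell)$ lies in the Hardy class $H^2$ of each half-plane, and
$$
Q_j(\ell_+)-Q_j(\ell_-)=1_{(k/N,2)}Q_{j-1}(\ell_+).
$$
Applying $\mathbb P_+$, we obtain by induction $(T\Pi_k)^m1=Q_m(\ell_+)$ on $(0,2)$. On the $k$th interval of integration $\ell_+$ is real and at least $\log N$. Since $Q_m$ has degree $m$ and does not depend on $k$ or $N$, the sum of the integrals has modulus at least $c(\log N)^m$ for large $N$. It remains to take $q$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rat}]
Put $N_k=2^{2^k}$. Condition (ii) is equivalent to $\sum_k2^{km}\e_{N_k}<\infty$.

Suppose that it holds, and that $\rho_n(f,J)=O(\e_n)$. Choose $r_k$ of degree at most $N_k$ with $\|f^{(m)}-r_k^{(m)}\|_{C(J)}=O(\e_{N_k})$. By Lemma \ref{bern}, $[r_{k+1}-r_k]_{m,J}=O(2^{km}\e_{N_k})$. So the functions $\dg^mr_k$ converge in $\mathcal H_m(J)$, and their limit is $\dg^mf$. This proves (i).

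Suppose now that the series diverges. Put $\delta_k=\e_{N_{k+2}}-\e_{N_{k+3}}$ for $k\ge1$. Changing the order of summation gives $\sum2^{km}\delta_k=\infty$. Use the construction of \S6 with infinitely many generations. In generation $k$ take the data of Lemma \ref{block2} for $N=N_k$, with the function multiplied by $\delta_k$. Choose unimodular $c_\om$ so that $c_\om\lambda_k(\dg^mg_k)\ge0$.

The degree of $G_1+\dots+G_k$ is at most
$$
\prod_{j\le k}(2N_j+2)\le\prod_{j\le k}N_j^2\le N_{k+2}.
$$
For $N_{k+2}\le n<N_{k+3}$ we therefore have
$$
\rho_n(f,J)\le C\sum_{j>k}\delta_j=C\e_{N_{k+3}}\le C\e_n.
$$
On the other hand, by \eqref{pair} and Lemma \ref{block2}(a), $|\Lambda(\dg^mf)|\to\infty$ as $L\to\infty$. It remains to show that
\begin{equation}\label{cb}
|\Lambda(\psi)|\le C\|\psi\|_{{\rm h},[-1,1]}
\end{equation}
uniformly in $L$, since then $[f]_{m,[-1,1]}=\infty$ and $f$ does not satisfy the conditions of Theorem \ref{bdd}.

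For $\om\in\Omega_{k-1}$, the map $a\mapsto a^\om(B_k)$ is unital and positive on functions on $\operatorname{supp}\nu$. By Naimark's dilation theorem, it is a compression of $a\mapsto a(B_\om)$ for a self-adjoint $B_\om$ with spectrum in $\operatorname{supp}\nu$. Taking direct sums over all words of length less than $L$, we obtain from Lemma \ref{block2}(b)
$$
\Lambda(a_0\otimes\cdots\otimes a_m)=(\mathbf T_1a_1(\mathbf B)\mathbf T_2\cdots a_{m-1}(\mathbf B)\mathbf T_m\mathbf Va_m,\,\mathbf V'\bar a_0).
$$
Here the $\mathbf T_j$ are contractions, $\mathbf B=\bigoplus B_\om$, $\mathbf Va=\bigoplus\mu(\om)^{1/2}V_ka^\om$, and $\mathbf V'$ is defined in the same way. By \eqref{mart}, $\mathbf V$ and $\mathbf V'$ have norms at most $4$ on $L^2(\nu)$. Let $M$ be multiplication by $x$ on $L^2(\nu)$. Then $a_m=a_m(M)1$ and $\bar a_0=a_0(M)^*1$. So $\Lambda(\psi)$ is the matrix element, at the unit vector $1$, of $\G_\psi$ formed with $M,\mathbf B,\dots,\mathbf B,M$ and with operators whose norms have product at most $16$. This proves \eqref{cb}.
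\end{proof}

\begin{proof}[Proof of Corollary \ref{hier}]
Take $\e_n=(\log(n+1))^{-m}$. The series in Theorem \ref{rat} diverges, so there is $f$ with $\rho_n(f,J)=O(\e_n)$ for all $J$ that fails the conditions of order $m$. Differentiation at most doubles the degree of a rational function. Hence $f'$ admits approximation at the same rate in the sense of order $m-1$. Since $\sum\e_nn^{-1}(\log n)^{m-2}<\infty$, Theorem \ref{rat} of order $m-1$ applies to $f'$.
\end{proof}

\end{document}
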